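# A short proof of Barvinok's theorem on the probability of intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,\ldots,A_n$ be events in a product of probability spaces, each having coordinates in common with at most $\Delta$ of the others. We prove that if ${\mathbf P}(A_i)\le(9\Delta)^{-2}$ for all $i$, then the probability of avoiding all the events is recovered, within relative error $\epsilon$, by an explicit formula from the probabilities of intersections of at most $(\Delta+1)\ln(3n/\epsilon)$ of them. This contains a theorem of Barvinok, which asks for smaller probabilities and uses intersections of $e^{O(\Delta)}\ln(n/\epsilon)$ events. The proof is a short induction based on a single inequality. It uses nothing beyond Fubini's theorem, Newton's identities and the series for the logarithm.

## 1. Introduction and main results

**(1.1) The setup.** Let $\boldsymbol\Omega=\Omega_1\times\cdots\times\Omega_m$ be a product of probability spaces, with points $x=(\xi_1,\ldots,\xi_m)$, probability ${\mathbf P}$ and expectation ${\mathbf E}$. A random variable is *determined by* a set $J\subset\{1,\ldots,m\}$ if it is a function of the coordinates $\xi_j$, $j\in J$, alone.

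We are given events $A_1,\ldots,A_n\subset\boldsymbol\Omega$ and sets $J_1,\ldots,J_n$ such that the indicator $[A_i]$ of $A_i$ is determined by $J_i$. Indices $i\ne k$ are *neighbors* if $J_i\cap J_k\ne\emptyset$. Let
$$\sigma_k=\sum_{1\le i_1<\ldots<i_k\le n}{\mathbf P}\left(A_{i_1}\cap\ldots\cap A_{i_k}\right),$$
with $\sigma_0=1$ and $\sigma_k=0$ for $k>n$. By inclusion-exclusion, the probability of the intersection of the complements $\overline A_i$ is the alternating sum of all the numbers $\sigma_k$. Barvinok [Bar25] discovered that for unlikely events with few neighbors, logarithmically many of these numbers already determine that probability to within a small relative error. We give a short proof of his theorem, in the following stronger form.

**(1.2) Theorem.** *Let $\Delta\ge1$ and $n\ge1$ be integers, let $0<\epsilon<1$, and let*
$$K=\left\lfloor(\Delta+1)\ln\frac{3n}{\epsilon}\right\rfloor.$$
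*There is a polynomial $Q=Q_{\Delta,n,\epsilon}$ in $K$ variables, with rational coefficients and $\deg Q\le K$, which can be evaluated in $O(K^2)$ arithmetic operations and has the following property. If every index has at most $\Delta$ neighbors and*
$${\mathbf P}(A_i)\le(9\Delta)^{-2}\quad\text{for}\quad i=1,\ldots,n,\tag{1.2.1}$$
*then ${\mathbf P}\left(\bigcap_{i=1}^n\overline A_i\right)>0$ and*
$$\left|\ln{\mathbf P}\left(\bigcap_{i=1}^n\overline A_i\right)-Q(\sigma_1,\ldots,\sigma_K)\right|\le\frac{2\epsilon}3.$$

Since $e^{2\epsilon/3}\le1+\epsilon$, the number $e^{Q}$ approximates the probability within relative error $\epsilon$.

**(1.3) Corollary** (Theorem 1.2 of [Bar25]). *Suppose that $|J_i|\le r_i$ and that $i$ has at most $\Delta_i$ neighbors. Put $\Delta=\max\{5,\Delta_1,\ldots,\Delta_n\}$ and $\mu_i=\min\{r_i,\Delta_i+1\}$, and assume that*
$${\mathbf P}(A_i)<(3\Delta)^{-3\mu_i}\quad\text{for}\quad i=1,\ldots,n.\tag{1.3.1}$$
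*Then for $0<\epsilon<1$, the value of $\ln{\mathbf P}\left(\bigcap_{i=1}^n\overline A_i\right)$ is within $\epsilon$ of a polynomial of degree at most $K$ in $\sigma_1,\ldots,\sigma_K$, where $K\le e^{O(\Delta)}\ln(n/\epsilon)$. The polynomial depends only on $\Delta$, $n$ and $\epsilon$, has rational coefficients, and can be evaluated in a number of operations polynomial in $K$.*

*Proof.* If $\mu_i\ge1$, then ${\mathbf P}(A_i)<(3\Delta)^{-3}\le(9\Delta)^{-2}$. If $\mu_i=0$, then $[A_i]$ is constant and ${\mathbf P}(A_i)<1$, so $A_i$ is empty. Hence Theorem 1.2 applies. For $n/\epsilon\ge2$, it gives $K\le3(\Delta+1)\ln(n/\epsilon)$. Otherwise $n=1$ and $\epsilon>1/2$, and we may take $K=0$ and $Q=0$. ∎

**(1.4) Connections.** The positivity of the probability in Theorem 1.2 follows from the Lovász Local Lemma [EL75], for which probabilities of order $1/\Delta$ suffice. Approximate counting under conditions of this type has been studied extensively since the work of Moitra [Moi19]; see [L+26] for the history.

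The work closest to ours is [Bar25]. From it we take the polynomial $p$ of Section 2.1, the reduction to the non-vanishing of the expectation of a product, and the plan of proving two statements by a joint induction. The content of our induction is different; see Section 4.1.

Mann and Waite [MW25] used the cluster expansion to approximate the same probability when ${\mathbf P}(A_i)\le\left(e^{1+\delta}(2\Delta+1)\right)^{-\chi}$, where $\delta>0$ and $\chi$ is the chromatic number of the graph of neighbors. This does not cover (1.3.1), since $\chi$ can equal $\Delta+1$ even when all $r_i=1$.

Liu, Wang, Yin, Zhang and Zhou [L+26] obtained efficient counting algorithms for finite uniform spaces $\Omega_j$ under the condition
$$4e(\Delta+1)^2\,{\mathbf P}(A_i)\le1\quad\text{for}\quad i=1,\ldots,n.\tag{1.4.1}$$
Asymmetric versions are due to Achlioptas [Ach26] and to Jain, Mizgerd and Pham [JMP26]. Thus the discovery that probabilities of order $\Delta^{-2}$ suffice for counting belongs to [L+26]. The main results of these three papers are algorithms that access the individual events, rather than formulas in the numbers $\sigma_k$. They rest on an expansion over $2$-trees, which leaves the factors adjacent to a chosen event unexpanded and proceeds to the events at distance two. The same principle is at work in our Section 3.3, although we need no expansion.

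## 2. The method of the proof of Theorem 1.2 and preliminaries

**(2.1) The method.** As in [Bar25], we consider
$$p(z)={\mathbf E}\prod_{i=1}^n\bigl(1-z[A_i]\bigr)=\sum_{k=0}^n(-1)^k\sigma_kz^k,\quad\text{so that}\quad p(1)={\mathbf P}\left(\bigcap_{i=1}^n\overline A_i\right).\tag{2.1.1}$$
Each factor takes only the values $1$ and $1-z$, which suggests working in a disc centered at $1$. We show that $p$ has no zeros in such a disc, slightly larger than is needed to reach $0$. The next lemma then produces $Q$.

The lemma is a case of the interpolation method, see Section 2.2 of [Bar16] and also [Bar19], with Newton's identities used as in [PR17]. For a disc, it has a direct proof.

**(2.2) Lemma.** *Let $d,n\ge1$ be integers, let $0<\epsilon<1$ and let $K=\lfloor(d+1)\ln(3n/\epsilon)\rfloor$. There is a polynomial $Q$ in $K$ variables, with rational coefficients and $\deg Q\le K$, which can be evaluated in $O(K^2)$ arithmetic operations and has the following property. If a real polynomial $p(z)=\sum_{k}(-1)^k\sigma_kz^k$ with $\deg p\le n$ and $p(0)=1$ has no zeros in the disc $|z-1|\le1+1/d$, then $p(1)>0$ and*
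$$\left|\ln p(1)-Q(\sigma_1,\ldots,\sigma_K)\right|\le2\epsilon/3.$$

*Proof.* Since $p$ has no zeros in $[0,1]$, we have $p(1)>0$. Write $p(z)=\prod_{j=1}^n(1-\alpha_jz)$, allowing $\alpha_j=0$, and let
$$\rho=\frac d{d+1},\qquad q=\rho^2,\qquad b_j=q+(1-q)\alpha_j.$$
If $\alpha_j\ne0$, then $1/\alpha_j$ is a zero of $p$, so $|1/\alpha_j-1|>1/\rho$. Hence $|\alpha_j|\le\rho|1-\alpha_j|$ for all $j$. Expanding the squares, we get
$$q-|b_j|^2=(1-q)\left(q|1-\alpha_j|^2-|\alpha_j|^2\right)\ge0,$$
that is, $|b_j|\le\rho$. Since $1-\alpha_j=(1-b_j)/(1-q)$, the series for the logarithm gives
$$\ln p(1)=\sum_{j=1}^n\ln|1-\alpha_j|=\operatorname{Re}\sum_{k=1}^\infty\frac1k\sum_{j=1}^n\left(q^k-b_j^k\right).\tag{2.2.1}$$
We have $\rho\le e^{-1/(d+1)}$ and $K+1>(d+1)\ln(3n/\epsilon)>d+1$. Therefore the terms with $k>K$ contribute, in absolute value, at most
$$\frac{2n\rho^{K+1}}{(K+1)(1-\rho)}\le2ne^{-(K+1)/(d+1)}\le\frac{2\epsilon}3.$$
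By the binomial formula, the terms of (2.2.1) with $k\le K$ add up to
$$Q=-\sum_{k=1}^K\frac1k\sum_{l=1}^k\binom klq^{k-l}(1-q)^ls_l,\quad\text{where}\quad s_l=\sum_{j=1}^n\alpha_j^l.\tag{2.2.2}$$
The $\sigma_k$ are the elementary symmetric functions of the $\alpha_j$, so Newton's identities
$$s_l=(-1)^{l-1}l\sigma_l+\sum_{k=1}^{l-1}(-1)^{k-1}\sigma_ks_{l-k}\tag{2.2.3}$$
express $s_l$ as an integer polynomial of degree at most $l$ in $\sigma_1,\ldots,\sigma_l$. Thus $Q$ is a rational polynomial of degree at most $K$ in $\sigma_1,\ldots,\sigma_K$, and in particular its value is real. Formulas (2.2.2) and (2.2.3) evaluate it in $O(K^2)$ operations. ∎

The absence of zeros comes from the following result.

**(2.3) Theorem.** *Let $f_1,\ldots,f_n:\boldsymbol\Omega\longrightarrow{\mathbb C}$ be random variables determined by sets $J_1,\ldots,J_n$ respectively, where each $J_i$ meets $J_k$ for at most $\Delta\ge1$ indices $k\ne i$. Suppose that*
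$$|f_i|\le1+\frac1\Delta\ \text{ everywhere}\quad\text{and}\quad{\mathbf E}|f_i-1|\le\frac1{27\Delta^2}\quad\text{for}\quad i=1,\ldots,n.\tag{2.3.1}$$
*Then ${\mathbf E}(f_1\cdots f_n)\ne0$.*

**(2.4) Proof of Theorem 1.2.** Let $|z-1|\le1+1/\Delta$, so that $|z|\le3$, and let $f_i=1-z[A_i]$. Then $|f_i|\le1+1/\Delta$, and by (1.2.1),
$${\mathbf E}|f_i-1|=|z|\,{\mathbf P}(A_i)\le\frac1{27\Delta^2}.$$
By Theorem 2.3, the polynomial (2.1.1) does not vanish at $z$. We now apply Lemma 2.2 with $d=\Delta$. ∎

## 3. Proof of Theorem 2.3

**(3.1) The induction hypothesis.** For $S\subset\{1,\ldots,n\}$ and $J\subset\{1,\ldots,m\}$, let
$$F_S=\prod_{i\in S}f_i\quad\text{and}\quad t(J,S)=\bigl|\{i\in S:\ J_i\cap J\ne\emptyset\}\bigr|,$$
where $F_\emptyset=1$. We set $\beta=1+1/\Delta^2$ and $\kappa=1/(3\Delta^2)$, so that
$$\frac{1+\kappa}{1-\kappa}=1+\frac2{3\Delta^2-1}\le\beta.\tag{3.1.1}$$
We prove two statements about $S$ by induction on $|S|$.

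* *Statement I.* For every $i\in S$, we have $|{\mathbf E}F_{S\setminus\{i\}}|\le\beta\,|{\mathbf E}F_S|$.

* *Statement II.* If a random variable $g$ is determined by a set $J$ and $|g|\le M$ everywhere, then
$$|{\mathbf E}(gF_S)|\le M\beta^{t(J,S)}\,|{\mathbf E}F_S|.$$

Applying Statement I $n$ times gives $1\le\beta^n|{\mathbf E}(f_1\cdots f_n)|$, and hence the theorem.

**(3.2) Base and the trivial case.** If $t(J,S)=0$, then $g$ and $F_S$ are independent, so ${\mathbf E}(gF_S)=({\mathbf E}g)({\mathbf E}F_S)$ and Statement II holds. This also settles the base $S=\emptyset$, where Statement I is vacuous.

**(3.3) Induction step, removing one factor.** Let $S\ne\emptyset$, and assume both statements for all proper subsets of $S$. Take any $i\in S$ and write $S'=S\setminus\{i\}$. We claim that for all $g$, $J$ and $M$ as in Statement II,
$$\bigl|{\mathbf E}(gF_S)-{\mathbf E}(gF_{S'})\bigr|\le\kappa M\beta^{t(J,S')}\,|{\mathbf E}F_{S'}|.\tag{3.3.1}$$

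Let $N$ be the set of neighbors of $i$ in $S'$, and let $T=S'\setminus N$. Denoting by ${\mathbf E}_i$ integration over the coordinates in $J_i$ only, we define
$$h={\mathbf E}_i\bigl((f_i-1)\,g\,F_N\bigr).$$
The product $F_T$ involves none of these coordinates, so by Fubini's theorem
$${\mathbf E}(gF_S)-{\mathbf E}(gF_{S'})={\mathbf E}\bigl((f_i-1)\,g\,F_NF_T\bigr)={\mathbf E}(hF_T).$$

First, $h$ is uniformly small. Since $f_i$ is determined by $J_i$, the function ${\mathbf E}_i|f_i-1|$ is the constant ${\mathbf E}|f_i-1|$. As $|N|\le\Delta$, we get from (2.3.1) that everywhere
$$|h|\le M\left(1+\frac1\Delta\right)^{\Delta}{\mathbf E}|f_i-1|\le\frac M{9\Delta^2}.$$

Second, $h$ is determined by $J'=J\cup\bigcup_{k\in N}J_k$. Each $k\in N$ has at most $\Delta-1$ neighbors in $T$, because its neighbor $i$ is not in $T$. Hence
$$t(J',T)\le t(J,S')+\Delta(\Delta-1).$$

We apply Statement II to $h$ and $T$. We then restore the at most $\Delta$ indices of $N$ one at a time by Statement I, which gives $|{\mathbf E}F_T|\le\beta^{\Delta}|{\mathbf E}F_{S'}|$. Altogether,
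$$|{\mathbf E}(hF_T)|\le\frac M{9\Delta^2}\,\beta^{t(J,S')+\Delta(\Delta-1)}\,|{\mathbf E}F_T|\le\frac M{9\Delta^2}\,\beta^{t(J,S')+\Delta^2}\,|{\mathbf E}F_{S'}|.$$
Since $\beta^{\Delta^2}<3$, this proves (3.3.1).

**(3.4) Induction step, Statement I.** We choose $g=1$, $J=\emptyset$ and $M=1$ in (3.3.1), and obtain
$$|{\mathbf E}F_S|\ge(1-\kappa)\,|{\mathbf E}F_{S'}|.\tag{3.4.1}$$
As $i\in S$ was arbitrary, Statement I follows from (3.1.1).

**(3.5) Induction step, Statement II.** By Section 3.2, we may assume that $t=t(J,S)\ge1$. We choose $i\in S$ with $J_i\cap J\ne\emptyset$, so that $t(J,S')=t-1$. Statement II for $S'$ and (3.3.1) give the first inequality below, and (3.4.1) gives the second:
$$|{\mathbf E}(gF_S)|\le(1+\kappa)M\beta^{t-1}\,|{\mathbf E}F_{S'}|\le\frac{1+\kappa}{1-\kappa}\,M\beta^{t-1}\,|{\mathbf E}F_S|.$$
By (3.1.1), the right hand side is at most $M\beta^t|{\mathbf E}F_S|$. ∎

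## 4. Concluding remarks

**(4.1) Comparison with earlier proofs.** The induction of [Bar25] fixes the values of the coordinates in $J_i$, which changes the neighboring factors. One then has to discard exceptional values by the Markov inequality, and to bound the angles between the remaining conditional integrals so that they do not cancel. The repeated use of the Markov inequality causes the exponent $\mu_i$ in (1.3.1).

We integrate over these coordinates instead, and absorb the neighboring factors into the test function $h$. The factors that remain are unchanged, so there are no exceptional values. The only lower bound we need, (3.4.1), comes from the triangle inequality, so there are no angles.

Statement I is a ratio bound of the kind used in the proof of the Local Lemma and in Dobrushin's inductive approach to zero-freeness, see [SS05]. Statement II resembles both Statement II of [Bar25], which bounds the effect of replacing some factors, and the bound of Haeupler, Saha and Srinivasan [HSS11] on probabilities conditioned on $\bigcap_i\overline A_i$. Because it allows an arbitrary bounded $g$, it can be applied again to $h$. This one step takes the place of the selection, enumeration and summation of $2$-trees in [L+26], and of the convergence criterion for the cluster expansion used in [MW25].

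**(4.2) The constant.** The constants above were chosen for easy arithmetic. The same proof reaches the whole range (1.4.1), with a larger $K$.

Suppose that (2.3.1) is replaced by $|f_i|\le1+\delta$ and ${\mathbf E}|f_i-1|\le\eta$. Since $\beta^{\Delta^2}<e$, Section 3.3 gives (3.3.1) with $\kappa=e(1+\delta)^\Delta\eta$. Sections 3.4 and 3.5 need only $1+\kappa\le\beta(1-\kappa)$, that is, $\kappa\le1/(2\Delta^2+1)$.

Now assume (1.4.1), let $\delta=(\Delta+1)^{-2}$ and let $|z-1|\le1+\delta$. For $f_i=1-z[A_i]$ we can take $\eta=(2+\delta)/\bigl(4e(\Delta+1)^2\bigr)$, and then
$$\kappa\le\frac{(1+\delta)^{\Delta+1}}{2(\Delta+1)^2}\le\frac{e^{1/(\Delta+1)}}{2(\Delta+1)^2}\le\frac1{2\Delta(\Delta+1)}\le\frac1{2\Delta^2+1}.$$
Lemma 2.2 with $d=(\Delta+1)^2$ yields the conclusion of Theorem 1.2 under (1.4.1), with $K=O\bigl(\Delta^2\ln(3n/\epsilon)\bigr)$.

**(4.3) Optimality.** Barvinok asked whether the exponential dependence on $\mu_i$ in (1.3.1) is necessary for his theorem. By Theorem 1.2, it is not. Unless $\mathrm{NP}=\mathrm{RP}$, the order $\Delta^{-2}$ is best possible for polynomial time approximate counting; see [B+19] and the discussion in [L+26].

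The zero-free disc cannot be enlarged by much. Let $A_1=\ldots=A_{\Delta+1}$ be an event of probability $a=(9\Delta)^{-2}$. Then $p(z)=1-a+a(1-z)^{\Delta+1}$, and all zeros of $p$ satisfy $|z-1|=1+O\bigl((\ln\Delta)/\Delta\bigr)$ as $\Delta$ grows. One of them lies within $O\bigl((\ln\Delta)/\Delta\bigr)$ of the origin. Hence for large $\Delta$, no disc centered at $0$ and containing $1$ could have been used in place of ours.
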